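\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{The Active Phase of the Quantum Contact Process --
Nearest-Neighbour Systems with Arbitrarily Weak Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nearest-neighbour quantum contact process on $\Z^d$ is studied. Its particles
decay spontaneously, and they branch and coagulate both coherently and
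incoherently. The occupation numbers may also be subject to dephasing. An
absorbing-state phase transition has been predicted for this model by field theory
and by numerical simulation. We prove that it occurs in every dimension and for
every strength of the coherent branching, as soon as either the incoherent
branching rate or the dephasing rate is positive. If the decay rate is small, there
is a stationary state with density close to $1/2$, and the offspring of a single
particle survives forever with positive probability. The proof does not perturb
around a classical process. It shows that regions of maximal conditional entropy
invade the vacuum at a positive speed. The result allows for an arbitrary detuning,
and in this generality the hypothesis on the noise cannot be dropped.
\end{abstract}

\section{Introduction}

In the contact process \cite{Harris}, particles on a lattice die spontaneously and
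are born only next to other particles. The empty lattice is therefore stationary.
It attracts every initial state if the death rate is large, whereas a second,
\emph{active} stationary state appears if the death rate is small. This is the
standard example of a phase transition far from equilibrium.

The same mechanism operates in gases of Rydberg atoms, where an excited atom shifts
its neighbours into resonance with a laser \cite{MLLGOL,Gutierrez}. Here the
creation of an excitation is a coherent process. Marcuzzi, Buchhold, Diehl and
Lesanovsky \cite{MBDL} introduced the \emph{quantum contact process} to describe
this situation. With the notation
$\cD[K]\rho=K\rho K^*-\frac12\{K^*K,\rho\}$, its generator is
\begin{equation}\label{eq:L}
\cL\rho=-i[H,\rho]
+\kappa\sum_{x}\sum_{y\sim x}\big(\cD[n_y\sigma_x^+]+\cD[n_y\sigma_x^-]\big)\rho
+\nu\sum_x\cD[n_x]\rho+\gamma\sum_x\cD[\sigma_x^-]\rho ,
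\end{equation}
where
\begin{equation}\label{eq:H}
H=\Omega\sum_x\sum_{y\sim x}n_y(\sigma_x^++\sigma_x^-)
+\Delta\sum_xn_x+U\sum_{\{x,y\}:\,x\sim y}n_xn_y .
\end{equation}
The parameter $\Omega$ is the amplitude of coherent branching and coagulation,
$\kappa$ is the rate of the corresponding incoherent processes, and $\gamma$ is the
decay rate. The model of \cite{MBDL} has $\nu=\Delta=U=0$. We have added a detuning
$\Delta$, an interaction $U$, and dephasing at rate $\nu$, which describes repeated
measurements of the occupation numbers whose outcomes are not read.

The phase diagram has been investigated by field theory \cite{MBDL,Buchhold}, by
numerical simulation \cite{Carollo,Jo}, and by cluster mean-field approximations
\cite{Shang1,Shang2}. All these studies find an active phase, although they
disagree about the nature of the transition. Much less has been proved. For
$\Omega=0$ the diagonal of the density matrix follows the annihilating branching
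process, for which Bramson, Ding and Durrett \cite{BDD} constructed an active state
at small $\gamma$. For coherent branching, Cho, Nancarrow, Tadi\'c and Xin
\cite{Cho} have used positivity to constrain the stationary states. Constraints of
this kind can exclude an active state, but they do not produce one. We know of no
earlier proof that the nearest-neighbour model has an active phase when
$\Omega\ne0$.

The difficulty is that the classical arguments use monotone couplings, duality or a
graphical representation, and none of these is known for \eqref{eq:L}. Very strong
dephasing leads to classical rate equations \cite{MLLGOL}, but no classical process
is close to \eqref{eq:L} when $|\Omega|$ is much larger than $\kappa$ and $\nu$.
Moreover, the Hamiltonian evolution is reversible, so that it shrinks suitably
prepared clusters as fast as it expands others.

In this paper we show that there is an active phase, in every dimension $d\ge1$,
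whenever
\[
\kappa>0\qquad\text{or}\qquad \nu\,\Omega\neq0 .
\]
The ratios $\kappa/|\Omega|$ and $\nu/|\Omega|$ may be arbitrarily small. In the
phase diagram of \cite{MBDL}, with coordinates $(\kappa/\gamma,\Omega/\gamma)$,
every ray from the origin other than the axis $\kappa=0$ thus begins in the
absorbing phase and eventually stays in the active phase.

The reason is the second law of thermodynamics. For $\gamma=0$ there are two local
equilibria, the vacuum and the state of infinite temperature. An interface between
them produces entropy at a positive rate per unit area, and on the ballistic scale
this entropy stays where it is produced. The side at infinite temperature cannot
take up more entropy, so the interface has to advance into the vacuum. We turn this
picture into a differential inequality for a conditional von Neumann entropy, and
then include the decay by a contour expansion.

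Two limitations should be stated. First, the purely coherent model
$\kappa=\nu=\Delta=U=0$, considered in \cite{Carollo,Shang1,Cho}, is not covered,
and the existence of its active phase remains open. An argument which, like ours,
is insensitive to the detuning cannot decide it: we show that for $\kappa=\nu=U=0$
and $\Delta>3d|\Omega|$ the particles die out for every $\gamma>0$. Second, we
establish the existence of both phases, but we do not determine the order of the
transition or prove that there is only one critical value of $\gamma$.

\subsection{Summary of contents}
Section \ref{sec:main} contains the definitions, the two theorems and an outline of
the argument. The proofs occupy Section \ref{sec:proofs}. Two computations are
carried out in Appendices \ref{app:A} and \ref{app:B}, and Appendix \ref{app:C}
collects the notation.

\section{Main result}\label{sec:main}

\subsection{Setup and notation}

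\subsubsection{Spins and observables}
Each site carries the space $\mathbb C^2$ with basis $\ket0$ (empty) and $\ket1$
(occupied). We set $\sigma^+=\ket1\bra0$, $\sigma^-=\ket0\bra1$, $n=\ket1\bra1$,
and
\[
X=\sigma^++\sigma^-,\qquad Y=i(\sigma^+-\sigma^-),\qquad Z=1-2n,\qquad
\Theta_x=\sum_{y\sim x}n_y ,
\]
where $y\sim x$ means that $x$ and $y$ are nearest neighbours. For a finite set
$\Lambda$, let
\begin{equation}\label{eq:obs}
\bar n_\Lambda=\frac1{|\Lambda|}\sum_{x\in\Lambda}n_x,\qquad
m_\Lambda=1-2\bar n_\Lambda,\qquad p_\Lambda=\prod_{x\in\Lambda}(1-n_x).
\end{equation}
The set $\partial\Lambda$ consists of both endpoints of all edges joining $\Lambda$
to its complement. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the
operator, trace and Hilbert--Schmidt norms, and $A_\pm\ge0$ for the positive and
negative parts of a self-adjoint $A$. The marginal of $\rho$ on $\Lambda$ is
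$\rho_\Lambda$. Expectations are denoted by $\av{\cdot}$, and probabilities of
events defined by the occupation numbers by $\Pr$.

\subsubsection{Dynamics}
Let $\Omega,\Delta,U\in\mathbb R$ and $\kappa,\nu,\gamma\ge0$. If $V$ is a finite
subset of $\Z^d$ or a discrete torus, $\cL_V$ is the sum of the terms of
\eqref{eq:L} supported in $V$. We put $\rho_t=e^{t\cL_V}\rho$, and we denote the
dual semigroup on observables by $T^V_t$. As $V\uparrow\Z^d$, these semigroups
converge in norm on each quasi-local observable to a strongly continuous,
translation-covariant semigroup $T_t$; see \cite{NVZ}. A state $\omega$ is
\emph{stationary} if $\omega\circ T_t=\omega$ for all $t$.

For $\eta\subset\Z^d$, let $\omega_\eta$ be the product state in which exactly the
sites of $\eta$ are occupied. The vacuum $\omega_\emptyset$ is stationary. The
\emph{survival probability} of $\eta$ is
\begin{equation}\label{eq:surv}
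\mathsf s(\eta)=\liminf_{t\to\infty}\ \sup_{\Lambda}\
\omega_\eta\big(T_t(1-p_\Lambda)\big).
\end{equation}

We shall use the identities
\begin{equation}\label{eq:herm}
\cD[n_y\sigma_x^+]+\cD[n_y\sigma_x^-]=\tfrac12\cD[n_yX_x]+\tfrac12\cD[n_yY_x],
\qquad \cD[n_x]=\tfrac14\cD[Z_x].
\end{equation}
They show that for $\gamma=0$ all jump operators can be taken self-adjoint.

\subsubsection{Skew information}
For a density matrix $\rho$, let $I_\rho(A)=\|[A,\sqrt\rho\,]\|_2^2$. For
self-adjoint $A$ this is twice the Wigner--Yanase skew information, which is convex
in $\rho$ \cite{WY}. The function $I_\rho^{1/2}$ is a seminorm, and
\begin{equation}\label{eq:leibniz}
I_\rho(AB)^{1/2}\le\|A\|I_\rho(B)^{1/2}+\|B\|I_\rho(A)^{1/2},\qquad
\|[A,\rho]\|_1\le2I_\rho(A)^{1/2}.
\end{equation}
We introduce the local quantities
\begin{equation}\label{eq:Eqr}
\begin{aligned}
\cE_x(\rho)&=I_\rho(Z_x)+\sum_{y\sim x}I_\rho(n_yX_x),\\
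q_x(\rho)&=\frac\nu2I_\rho(Z_x)
 +\kappa\sum_{y\sim x}\big(I_\rho(n_yX_x)+I_\rho(n_yY_x)\big),\\
r_x(\rho)&=\|[Z_x,\rho]\|_1+\sum_{y\sim x}\|[n_yX_x,\rho]\|_1 .
\end{aligned}
\end{equation}
Constants $C$ depend only on $d,\Omega,\Delta,U,\kappa,\nu$, unless a subscript
indicates otherwise. By \eqref{eq:leibniz} and $Y=iXZ$, we have $q_x\le C\cE_x$
and $r_x\le C\cE_x^{1/2}$. Also $\cE_x\le C$.

\subsubsection{Entropy deficit}
Let $S(\sigma)=-\tr\sigma\log\sigma$. The \emph{deficit} of a positive operator
$\sigma$ in $\Lambda$ is
\begin{equation}\label{eq:D}
D(\Lambda,\sigma)=|\Lambda|\log2\,\tr\sigma-S(\sigma)+S(\sigma_{\Lambda^c}).
\end{equation}
This is the relative entropy of $\sigma$ with respect to
$2^{-|\Lambda|}1_\Lambda\otimes\sigma_{\Lambda^c}$. It is convex and homogeneous of
degree one in $\sigma$. Let $\tr\sigma=1$, and let $\Lambda$ be the disjoint union
of sets $Q$. Then
\begin{gather}
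0\le D(\Lambda\cup\{x\},\sigma)-D(\Lambda,\sigma)\le2\log2,\label{eq:D1}\\
\sum_Q\big(|Q|\log2-S(\sigma_Q)\big)\le D(\Lambda,\sigma)\le\sum_QD(Q,\sigma),
\label{eq:D2}\\
\tr(\sigma m_\Lambda^2)\le4\,\big(D(\Lambda,\sigma)+1\big)/|\Lambda| .\label{eq:D3}
\end{gather}
The first line holds because the conditional entropy of a qubit lies in
$[-\log2,\log2]$. The second follows from strong subadditivity. For the third,
measure the occupation numbers in $\Lambda$. The relative entropy of their law with
respect to the uniform law is at most $D(\Lambda,\sigma)$, and under the uniform
law $\exp(|\Lambda|m_\Lambda^2/4)$ has mean at most $\sqrt2$. The variational
formula for the relative entropy gives \eqref{eq:D3}. By homogeneity,
\eqref{eq:D3} remains true if $\tr\sigma\le1$.

\subsection{Statement of the results}

\begin{assumption}\label{ass}
Either $\kappa>0$, or both $\nu>0$ and $\Omega\ne0$.
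\end{assumption}

\begin{theorem}\label{thm:active}
Let $d\ge1$, and let $\Omega,\Delta,U,\kappa,\nu$ satisfy Assumption \ref{ass}. For
every $\varepsilon>0$ there is $\gamma_0>0$ such that the following statements hold
for $0\le\gamma\le\gamma_0$.
\begin{enumerate}
\item[(a)] For the fully occupied initial state,
\[
\limsup_{t\to\infty}\big|\omega_{\Z^d}(T_tn_x)-\tfrac12\big|\le\varepsilon .
\]
There is a translation-invariant stationary state $\omega$ with
$|\omega(n_x)-\frac12|\le\varepsilon$.
\item[(b)] Every finite $\eta\ne\emptyset$ has $\mathsf s(\eta)>0$. If $\eta$
contains a sufficiently large cube, then $\mathsf s(\eta)\ge1-\varepsilon$.
\end{enumerate}
\end{theorem}

The second theorem is elementary. It supplies the absorbing phase, and it shows
that Assumption \ref{ass} cannot be replaced by the condition $\Omega\neq0$.

\begin{theorem}\label{thm:absorbing}
Let $d\ge1$.
\begin{enumerate}
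\item[(a)] For all parameters, $\|T_tn_x\|\le e^{-(\gamma-2d(|\Omega|+\kappa))t}$.
Hence the vacuum is the only stationary state if $\gamma>2d(|\Omega|+\kappa)$.
\item[(b)] Let $\kappa=\nu=U=0$ and $\Delta>3d|\Omega|$. Then $\omega(T_tn_x)$
decays exponentially, for every $\gamma>0$ and every translation-invariant state
$\omega$.
\end{enumerate}
\end{theorem}

For $\Delta>3d|\Omega|>0$, an arbitrarily weak measurement of the occupation
numbers therefore creates an active phase which the unobserved system does not
have.

\subsection{Plan of the proof}
The proof of Theorem \ref{thm:active} has three stages. The first two concern the
dynamics with $\gamma=0$ on a torus.

In the first stage (Subsects.\ \ref{sec:prod}--\ref{sec:transport}) we follow the
deficit of cubes whose side is of order $\ell\gg1$, during times of order $\ell$.
We compare the production of entropy in a cube with the flux through its boundary,
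as Holley and Stroock \cite{HS} did for stochastic Ising models. Because
\eqref{eq:D} involves a \emph{conditional} entropy, both are controlled by skew
informations of the state of the whole torus. The deficit per site turns out to be
$u\log2$, where $u$ is the local value of $\av Z$, and in the limit it satisfies
$\partial_tu+w\cdot\nabla u\le0$ for every sufficiently small vector $w$. A small
deficit is thus handed on in all directions.

In the second stage (Subsect.\ \ref{sec:block}) we start from an arbitrary state,
possibly pure and entangled with its surroundings, in which a block has density at
least $1/4$. After a short time, a positive fraction of the small cubes in the
block are close to infinite temperature. We split the state into finitely many
parts according to the position of such a cube, and apply the first stage to each
part. It follows that the neighbouring blocks acquire a density close to $1/2$.

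This estimate refers to a bounded region of space-time, and so it persists for
small $\gamma$. The third stage (Subsect.\ \ref{sec:contour}) is a block argument
in the manner of Bramson and Durrett \cite{BD}. Occupation numbers at different
times have no joint law. We therefore sum amplitudes instead of probabilities, as
is done for fault paths in \cite{TB,AGP}.

\section{Proofs of Theorems \ref{thm:active} and \ref{thm:absorbing}}
\label{sec:proofs}

Assumption \ref{ass} is in force except in Subsect.\ \ref{sec:abs}. In Subsects.\
\ref{sec:prod}--\ref{sec:block} the system lives on a torus $\T=(\Z/L\Z)^d$ with
$L\ge3$, and $\gamma=0$, unless we say otherwise. The evolution then preserves the
identity, and hence invertibility. In Lemmas \ref{lem:balance} and \ref{lem:hypo}
the initial state is taken invertible. The consequences that we draw from them
extend to all states by continuity. The length $\ell$ always runs through powers of
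$2$, and $o(1)$ refers to $\ell\to\infty$, uniformly in the state.

\subsection{Entropy production in the absence of decay}\label{sec:prod}

\begin{lemma}\label{lem:balance}
For every $\Lambda\subset\T$,
\begin{equation}\label{eq:balance}
\frac{d}{dt}D(\Lambda,\rho_t)\le-\sum_{x\in\Lambda\setminus\partial\Lambda}q_x(\rho_t)
+C\sum_{x\in\partial\Lambda}\cE_x(\rho_t)^{1/2}.
\end{equation}
In particular, $\frac d{dt}S(\rho_t)\ge\sum_xq_x(\rho_t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:herm}, the generator is a sum of terms $\mathcal K$ supported on a
site or an edge. Each is of the form $-i[h,\cdot]$, or is a non-negative multiple
of $\cD[K]$ with $K=K^*$. The contribution of $\mathcal K$ to the derivative is
\[
\tr\big((\mathcal K\rho)(\log\rho-\log\rho_{\Lambda^c})\big).
\]

Suppose that $\mathcal K$ is supported in $\Lambda$. Then
$\tr_\Lambda\mathcal K\rho=0$, so the second logarithm drops out. A Hamiltonian
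term contributes zero. In an eigenbasis of $\rho$, with eigenvalues $\lambda_a$,
\[
\tr\big((\cD[K]\rho)\log\rho\big)
=-\frac12\sum_{a,b}|K_{ab}|^2(\lambda_a-\lambda_b)\log\frac{\lambda_a}{\lambda_b}
\le-2I_\rho(K),
\]
because $(s-t)\log(s/t)\ge4(\sqrt s-\sqrt t)^2$. These terms give the first sum in
\eqref{eq:balance}.

If $\mathcal K$ is supported in a set $A$, then $e^{t\mathcal K}$ commutes with the
partial trace over $A^c$. By monotonicity of the relative entropy, it does not
increase $D(A^c,\cdot)$. Thus
\begin{equation}\label{eq:dpi}
\tr\big((\mathcal K\rho)(\log\rho-\log\rho_A)\big)\le0 .
\end{equation}
With $A=\Lambda^c$, this disposes of the terms supported in $\Lambda^c$.

Finally, let $\mathcal K$ be supported on an edge $\{x,y\}$ with $x\in\Lambda$ and
$y\notin\Lambda$. By \eqref{eq:dpi} with $A=\Lambda^c\cup\{x\}$, its contribution is
at most $\tr((\mathcal K\rho)(\log\rho_A-\log\rho_{\Lambda^c}))$. By Lemma
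\ref{lem:flux} and \eqref{eq:leibniz}, this is at most $C(\cE_x+\cE_y)^{1/2}$.
\end{proof}

If $\kappa=0$, the quantity $q_x$ sees only the commutator with $Z_x$. The next
lemma shows that it nevertheless controls $\cE_x$ after integration in time.

\begin{lemma}\label{lem:hypo}
\begin{enumerate}
\item[(a)] Let $\phi_x(t)\ge0$ be smooth weights with $|\partial_t\phi_x|\le\theta$,
and $|\phi_x-\phi_y|\le\theta$ for $x\sim y$. Then, for every $t_0>0$,
\[
\int_0^{t_0}\sum_x\phi_x\cE_x\,dt\le
C\int_0^{t_0}\sum_x(\phi_xq_x+\theta\,\cE_x)\,dt+C\sum_x\phi_x(0),
\]
where $\cE_x$ and $q_x$ are evaluated at $\rho_t$. In particular,
\begin{equation}\label{eq:budget}
\int_0^\infty\sum_x\cE_x(\rho_t)\,dt\le C|\T| .
\end{equation}
\item[(b)] For $t_0,\beta>0$ there is $\beta'>0$, independent of $L$ and $\rho$,
with the following property. If $\int_0^{t_0}\sum_xq_x\,dt\le\beta'|\T|$, then
$\sum_x\cE_x(\rho_s)\le\beta|\T|$ for some $s\le t_0$.
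\end{enumerate}
\end{lemma}

\begin{proof}
The bound \eqref{eq:budget} follows from the weighted bound with $\phi=1$, from
Lemma \ref{lem:balance}, and from $0\le S\le|\T|\log2$.

If $\kappa>0$, the identity $n_x=(n_xX_y)^2$ and \eqref{eq:leibniz} give
$\cE_x\le C\sum_{|y-x|\le1}q_y$. Both parts follow at once.

Let $\kappa=0$. We use a modified functional of the kind familiar from
hypocoercivity \cite{Villani}. Put
\begin{equation}\label{eq:W}
\dot Z_x=i[H,Z_x]=2\Omega\,\Theta_xY_x,\quad z_x=I_\rho(Z_x),\quad
b_x=I_\rho(\dot Z_x),\quad W_x=I_\rho(Z_x-\delta\dot Z_x).
\end{equation}
For $y\sim x$, define $n_y/\Theta_x$ to be zero on the kernel of $\Theta_x$. This
is a polynomial in the $Z_{y'}$ with $y'\sim x$, and
$n_yX_x=-i(n_y/\Theta_x)(\Theta_xY_x)Z_x$. Since $\Omega\ne0$, \eqref{eq:leibniz}
gives
\begin{equation}\label{eq:Eb}
\cE_x\le Cb_x+C\sum_{|y-x|\le1}z_y,\qquad b_x\le C\cE_x .
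\end{equation}
We show in Appendix \ref{app:B} that, for $0<\delta\le\frac14$,
\begin{equation}\label{eq:dW}
\frac{d}{dt}W_x\le-\delta b_x+C\delta^2\sum_{|y-x|\le2}\cE_y+C_\delta z_x .
\end{equation}
Multiply by $\phi_x$, sum over $x$, and use \eqref{eq:Eb}. Replacing $\phi_x$ by the
weight at a nearby site costs at most $C\theta\sum_x\cE_x$. For a fixed small
$\delta$ we get
\[
\frac d{dt}\sum_x\phi_xW_x\le-\frac\delta2\sum_x\phi_xb_x+C\sum_x\phi_xz_x
+C\theta\sum_x\cE_x .
\]
Now integrate. Since $0\le W_x\le C$ and $z_x=2q_x/\nu$, a second use of
\eqref{eq:Eb} proves (a).

For (b), choose $s_0\le t_0/2$ at which $\sum_xz_x\le4\beta'|\T|/(\nu t_0)$. We
have $W_x\le2z_x+C\delta^2$ and $\cE_y\le C$. Integrating \eqref{eq:dW} from $s_0$
to $t_0$ and using \eqref{eq:Eb}, we find
\[
\int_{s_0}^{t_0}\sum_x\cE_x\,dt\le\big(C\delta(1+t_0)+C_{\delta,t_0}\beta'\big)|\T| .
\]
Choose first $\delta$ and then $\beta'$ so that the right side is at most
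$\beta t_0|\T|/2$.
\end{proof}

\subsection{States close to local equilibrium}\label{sec:static}

The three lemmas of this subsection do not involve time. The first and the third
play the role of the one-block and two-block estimates of \cite{GPV}.

\begin{lemma}\label{lem:one}
Let $\Lambda\subset\T$ be a cube of side $L'\le L$, let $2\le k\le L'$, and let
$\sigma\ge0$ with $\tr\sigma\le1$. Then
\[
\Big|\frac{D(\Lambda,\sigma)}{|\Lambda|}-\log2\,\tr(\sigma m_\Lambda)\Big|
+\tr\big(\sigma(m_\Lambda)_-\big)
\le C\Big(k^{-d/2}+\frac k{L'}\Big)+\frac{C_k}{|\Lambda|}\sum_{x\in\Lambda}r_x(\sigma).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\tr\sigma=1$. Let $Q$ be a cube of side $k$, and
let $K$ run through the operators $Z_x$ and $n_yX_x$ with $x\sim y$ in $Q$. The
algebra they generate contains the diagonal matrices. It also contains
$\ket\eta\bra{\eta'}$ whenever $\eta$ and $\eta'$ differ at one site that has an
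occupied neighbour. Such flips connect every non-empty configuration to the full
one. The commutant of the algebra is therefore spanned by $p_Q$ and $1-p_Q$.

Let $\mathbb E$ be the trace-preserving conditional expectation onto this
commutant, tensored with the identity map outside $Q$. Then
\[
\mathbb E\sigma=p_Q\otimes\sigma_0+\frac{1-p_Q}{2^{|Q|}-1}\otimes\sigma_1,
\qquad\sigma_0,\sigma_1\ge0 .
\]
On the matrices over $Q$, the map $\mathrm{id}-\mathbb E$ vanishes on the common
kernel of the maps $[K,\cdot]$. It can thus be written as
$\sum_K\Psi_K\circ[K,\cdot]$, with linear maps $\Psi_K$ depending only on $k$. Their
completely bounded norms are finite, and so
\[
\epsilon_Q:=\|\sigma-\mathbb E\sigma\|_1\le C_k\sum_{x\in Q}r_x(\sigma).
\]

In the state $\mathbb E\sigma$, convexity of $D$ and the bound $\log2$ on the
entropy of mixing give
\[
|Q|\log2\,\tr\sigma_0-1\le|Q|\log2-S\big((\mathbb E\sigma)_Q\big)
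\le D(Q,\mathbb E\sigma)\le|Q|\log2\,\tr\sigma_0+1 .
\]
In the same state, $|\av{m_Q}-\tr\sigma_0|\le1/|Q|$ and
$\av{(m_Q)_-}\le2|Q|^{-1/2}$. By the Alicki--Fannes inequality \cite{AF}, the entropy
of $Q$, conditioned or not on the complement, changes by at most
$4\epsilon_Q|Q|\log2+2\log2$ when $\mathbb E\sigma$ is replaced by $\sigma$. Hence
both $D(Q,\sigma)$ and $|Q|\log2-S(\sigma_Q)$ lie within $C(1+\epsilon_Q|Q|)$ of
$|Q|\log2\,\tr(\sigma m_Q)$.

Cover all but a fraction $dk/L'$ of $\Lambda$ by disjoint cubes $Q$. The lemma
follows from \eqref{eq:D1}, \eqref{eq:D2} and the convexity of $m\mapsto m_-$.
\end{proof}

For $1\le R<L$, let $p^i_x$ be the projection onto the configurations in which the
$R$ sites $x,x+\ee_i,\dots,x+(R-1)\ee_i$ are empty. It is essential that the first
of the following bounds is linear in $\cE$, with a constant independent of $R$.

\begin{lemma}\label{lem:segment}
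In every state,
\begin{equation}\label{eq:grad}
\av{|p^i_x-p^i_{x+\ee_i}|}\le2(\tfrac23)^R
+C\sum_{k=0}^R\big((\tfrac23)^k+(\tfrac23)^{R-k}\big)\cE_{x+k\ee_i}.
\end{equation}
If $0\le A\le1$ is supported away from $x,\dots,x+R\ee_i$, then
\begin{equation}\label{eq:Zp}
|\av{A(Z_x-p^i_x)}|\le2^{1-R}+C\sum_{k=0}^R\cE_{x+k\ee_i}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Label the site $x+k\ee_i$ by $k$. Let $\Pi_k$ project onto the configurations in
which $0,\dots,k-1$ are empty and $k$ is occupied. For $1\le k\le R$, consider the
unitaries
\[
U_1=1-n_k+n_kX_{k-1},\qquad U_2=(1-n_{k-1}+n_{k-1}X_k)\,U_1 .
\]
They map the pattern $01$ on the sites $k-1,k$ to $11$ and to $10$, respectively.
Therefore
\begin{equation}\label{eq:double}
\Pi_{k-1}=U_1\Pi_kU_1^*+U_2\Pi_kU_2^*,\qquad
I_\rho(U_j)\le C(\cE_{k-1}+\cE_k).
\end{equation}
Let $a_k=\|\Pi_k\sqrt\rho\|_2$. Since
$\|U_j\Pi_kU_j^*\sqrt\rho\|_2\ge a_k-I_\rho(U_j)^{1/2}$, we obtain
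$a_{k-1}\ge\sqrt2\,a_k-C(\cE_{k-1}+\cE_k)^{1/2}$, and so
\[
a_k^2\le\tfrac23a_{k-1}^2+C(\cE_{k-1}+\cE_k).
\]
Iteration gives $\av{\Pi_R}\le(\frac23)^R+C\sum_k(\frac23)^{R-k}\cE_k$. The
operator $|p^i_x-p^i_{x+\ee_i}|$ is the sum of $\Pi_R$ and its mirror image. This
proves \eqref{eq:grad}.

Next let $\alpha_k=\av{A\Pi_k}$. By \eqref{eq:double} and \eqref{eq:leibniz},
\[
|\alpha_{k-1}-2\alpha_k|\le C(\cE_{k-1}+\cE_k)^{1/2}.
\]
In particular $\alpha_R\le2^{-R}+C\sum_k\cE_k^{1/2}$. Since
$Z_x-p_x^i=\sum_{k<R}\Pi_k-2\Pi_0$, we have
\[
\av{A(Z_x-p_x^i)}=-2\alpha_R-\sum_{k=1}^R(\alpha_{k-1}-2\alpha_k),
\]
and \eqref{eq:Zp} follows.
\end{proof}

From now on we take $R=\lceil(\log\ell)^2\rceil$, so that $\ell(2/3)^R\to0$ and
$R\ell^{-1/2}\to0$.

\begin{lemma}\label{lem:two}
Fix an integer $M\ge4$, a number $K>0$, and $a\in\{1,\frac12,\frac14,\dots\}$. Let
$L=M\ell$, and let a cube $B$ of side $\ell$ be partitioned into cubes $\Lambda$ of
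side $a\ell$. If $\sum_x\cE_x(\rho)\le K\ell^{d-1}$, then
\[
a^d\sum_\Lambda\av{\bar n_\Lambda(m_\Lambda)_+}\le CKa+o(1).
\]
\end{lemma}

\begin{proof}
The average of $\cE_x^{1/2}$ over any cube of side $a\ell$ is $O(\ell^{-1/2})$.
Lemma \ref{lem:one}, with $\ell\to\infty$ and then $k\to\infty$, gives
$\av{(m_\Lambda)_-}=o(1)$. It remains to estimate
\[
\av{\bar n_\Lambda m_\Lambda}=|\Lambda|^{-2}\sum_{x,y\in\Lambda}\av{n_xZ_y}.
\]
The pairs with $|x_1-y_1|\le R$ contribute $o(1)$. For any other pair, put
$x^{(i)}=(y_1,\dots,y_i,x_{i+1},\dots,x_d)$. We have $n_xp^1_x=0$. Replace the
second factor successively according to
\[
p^1_{x^{(0)}}\to p^1_{x^{(1)}}\to Z_{x^{(1)}}\to p^2_{x^{(1)}}\to p^2_{x^{(2)}}
\to\dots\to p^d_{x^{(d)}}\to Z_{y}.
\]
An exchange of $p$ and $Z$ is controlled by \eqref{eq:Zp} with $A=n_x$, because the
segment involved does not contain $x$. Its cost, averaged over $x$ and $y$, is
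$O(R\ell^{-1/2})$.

A translation of $p^i$ costs at most the sum of $\av{|p^i_z-p^i_{z+\ee_i}|}$ over
the sites $z\in\Lambda$ on the line through $x^{(i)}$ in direction $\ee_i$. The
average of this sum over $x$, $y$ and $\Lambda$ is
\[
a\ell\cdot\ell^{-d}\sum_{z\in B}\av{|p^i_z-p^i_{z+\ee_i}|}\le CKa+o(1),
\]
by \eqref{eq:grad}.
\end{proof}

\subsection{Transport of the entropy deficit}\label{sec:transport}

\begin{lemma}\label{lem:transport}
There is $v_0>0$, depending only on $d,\Omega,\Delta,U,\kappa,\nu$, with the
following property. Fix $M$ and $a$ as in Lemma \ref{lem:two}, and fix $T\ge1$. On
the torus of side $M\ell$,
\begin{equation}\label{eq:transport}
D(\Lambda+z,\sigma_t)\le D(\Lambda,\sigma)+o(\ell^d),
\end{equation}
uniformly over $\sigma\ge0$ with $\tr\sigma\le1$, cubes $\Lambda$ of side $a\ell$,
times $\ell\le t\le T\ell$, and $z\in\Z^d$ with $|z|_1\le v_0t$.
\end{lemma}

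\begin{proof}
It suffices to consider invertible states $\sigma=\rho$ and $\Lambda=[0,a\ell)^d$,
and to show that every sequence of data with $\ell\to\infty$ has a subsequence
along which \eqref{eq:transport} holds.

On $[0,T]\times(\mathbb R/M\Z)^d$, define
$u_\ell(s,\xi)=\tr(\rho_{\ell s}Z_{\lfloor\ell\xi\rfloor})$, and define a measure
$\mathfrak e_\ell$ by
\[
\int\Phi\,d\mathfrak e_\ell
=\ell^{-d}\int_0^{T\ell}\sum_x\Phi(t'/\ell,x/\ell)\,\cE_x(\rho_{t'})\,dt' .
\]
Define $\mathfrak q_\ell$ in the same way from $q_x$. By \eqref{eq:budget}, these
measures have bounded mass. Along a subsequence, $u_\ell\to u$ weak-$*$ in
$L^\infty$, while $\mathfrak e_\ell\to\mathfrak e$ and
$\mathfrak q_\ell\to\mathfrak q$ weakly, $t/\ell\to T_*$ and $z/\ell\to\zeta$. Below,
$\Phi\ge0$ is a smooth function with compact support in $0<s<T$.

\emph{Step 1: the spatial derivatives of $u$.} Lemma \ref{lem:hypo}(a), with
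$\phi_x(t')=\Phi(t'/\ell,x/\ell)$ and $\theta=O(1/\ell)$, gives
$\int\Phi\,d\mathfrak e\le C\int\Phi\,d\mathfrak q$. By \eqref{eq:Zp} with $A=1$,
\eqref{eq:budget} and the Cauchy--Schwarz inequality, replacing $Z_x$ by $p^i_x$ in
the definition of $u_\ell$ makes an error $O(R\ell^{-1/2})$ in $L^1$. Summation by
parts then yields
\[
\int u_\ell\,\partial_i\Phi
=\ell^{-d}\int_0^{T\ell}\sum_x\Phi(t'/\ell,x/\ell)
\tr\big(\rho_{t'}(p^i_x-p^i_{x+\ee_i})\big)\,dt'+o(1).
\]
By \eqref{eq:grad}, and since $R/\ell\to0$, the right side is bounded in absolute
value by $C\int\Phi\,d\mathfrak e_\ell+o(1)$. Hence
\begin{equation}\label{eq:space}
\Big|\int u\,\partial_i\Phi\Big|\le C_0\int\Phi\,d\mathfrak q ,
\end{equation}
where $C_0$ does not depend on $M$, $a$ or $T$. We set $v_0=1/(C_0\log2)$.

\emph{Step 2: the time derivative of $u$.} For a closed cube $A$ of side at most
$1$, let $\Lambda_A=\{x:x/\ell\in A\}$ and
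$d_A(s)=\ell^{-d}D(\Lambda_A,\rho_{\ell s})$. Consider the cubes obtained by adding
$j$ layers to $\Lambda_A$, for $1\le j\le\sqrt\ell$. A site belongs to the boundary
of at most two of them. By \eqref{eq:budget}, one of them, $\Lambda'$, satisfies
\[
\int_0^{T\ell}\sum_{x\in\partial\Lambda'}\cE_x\,dt'=O(\ell^{d-1/2}),
\quad\text{and hence}\quad
\int_0^{T\ell}\sum_{x\in\partial\Lambda'}\cE_x^{1/2}\,dt'=O(\ell^{d-1/4}).
\]
Apply Lemma \ref{lem:balance} to $\Lambda'$, and return to $\Lambda_A$ by
\eqref{eq:D1}. Uniformly in $0\le s_1\le s_2\le T$,
\begin{equation}\label{eq:mono}
d_A(s_2)\le d_A(s_1)-\mathfrak q_\ell([s_1,s_2]\times A)+o(1).
\end{equation}
Lemma \ref{lem:one} and \eqref{eq:budget}, with $\ell\to\infty$ and then
$k\to\infty$, give
\begin{equation}\label{eq:ident}
\int_0^T\Big|d_A(s)-\log2\int_Au_\ell(s,\xi)\,d\xi\Big|\,ds\to0 .
\end{equation}
By \eqref{eq:mono}, the function $d_A(s)+\mathfrak q_\ell([0,s]\times A)$ is
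uniformly within $o(1)$ of a non-increasing function. Integrate it against $f'$,
where $0\le f\in C_c^\infty(0,T)$, and use \eqref{eq:ident}. In the limit,
\[
\log2\int_0^T\!\!\int_Af'(s)\,u(s,\xi)\,d\xi\,ds
\ge\int_{(0,T)\times\operatorname{int}A}f(s)\,d\mathfrak q .
\]
Take $A=\xi'+[-h,h]^d$ and $f=\Phi(\cdot,\xi')$. Integrate over $\xi'$, divide by
$(2h)^d$, and let $h\to0$. The result is
\begin{equation}\label{eq:time}
\log2\int u\,\partial_s\Phi\ge\int\Phi\,d\mathfrak q .
\end{equation}

\emph{Step 3: integration along a ray.} The vector $w=\zeta/T_*$ has
$|w|_1\le v_0$. By \eqref{eq:space} and \eqref{eq:time},
\[
\int u\,(\partial_s\Phi+w\cdot\nabla\Phi)\ge0 .
\]
Let $A=[0,a]^d$. Choose $\Phi(s,\xi)=f(s)\varphi(\xi-sw)$, and let $\varphi$ tend
to the indicator of $A$. We see that $g(s)=\int_{A+sw}u(s,\xi)\,d\xi$ agrees almost
everywhere with a non-increasing function. Using \eqref{eq:D1}, \eqref{eq:mono},
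\eqref{eq:ident} and $|u|\le1$, we obtain, for small $h>0$,
\begin{align*}
\limsup\ \ell^{-d}D(\Lambda+z,\rho_t)
&\le\lim\frac1h\int_{T_*-2h}^{T_*-h}d_{A+\zeta}(s)\,ds
\le\frac{\log2}h\int_{T_*-2h}^{T_*-h}g(s)\,ds+Ch\\
&\le\frac{\log2}h\int_0^hg(s)\,ds+Ch
\le\lim\frac1h\int_0^hd_A(s)\,ds+2Ch\\
&\le\liminf\ \ell^{-d}D(\Lambda,\rho)+2Ch .
\end{align*}
Letting $h\to0$ completes the proof.
\end{proof}

\subsection{Spreading from a dense block}\label{sec:block}

\subsubsection{Locality}
We use the Lieb--Robinson bound for Lindblad evolutions \cite{NVZ} in the following
form. There are $C$ and $v>0$, uniform in $\gamma\le1$ and in the finite set
$\Gamma\subset\Z^d$, such that
\[
\|\mathcal K^*(T^\Gamma_tA)\|\le C\,|\operatorname{supp}A|\,\|A\|\,e^{vt-\varrho}
\]
whenever $\mathcal K$ is a term of \eqref{eq:L} whose support is at distance at
least $\varrho$ from that of $A$. For positive observables, the resulting errors can
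be made multiplicative.

\begin{lemma}\label{lem:product}
Let $\gamma\le1$, and let $V$ be a finite subset of $\Z^d$ or a torus. Let
$\Gamma_i\subset V$ be disjoint cubes, no two of which are joined by an edge. In the
case of a torus, let their sides be at most $L-2$. Let $0\le A_i\le1$ be supported
in $\Gamma_i$, at distance at least $\varrho$ from $\partial\Gamma_i$. Put
$\beta=Ct\max_i|\Gamma_i|^2e^{vt-\varrho}$. Then
\[
\|T^V_tA_i-T^{\Gamma_i}_tA_i\|\le\beta,\qquad
T^V_t\Big(\prod_iA_i\Big)\le\prod_i\big(T^{\Gamma_i}_tA_i+\beta\big).
\]
\end{lemma}

\begin{proof}
For $s\le t$ we have
$\|(\cL_V^*-\cL_{\Gamma_i}^*)T_s^{\Gamma_i}A_i\|\le\beta/t$. Duhamel's formula gives
the first claim. The positive operators $F_i(s)=T_s^{\Gamma_i}A_i+\beta s/t$ satisfy
$\cL_V^*F_i\le F_i'$. No term of the generator touches two of the cubes, so that
$F=\prod_iF_i$ obeys
\[
\cL_V^*F=\sum_i(\cL_V^*F_i)\prod_{j\ne i}F_j\le F' .
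\]
Here the factors in each product have disjoint supports. Hence $T^V_{t-s}F(s)$ is
non-decreasing in $s$, which proves the second claim.
\end{proof}

\subsubsection{Persistence of a positive density}

\begin{lemma}\label{lem:density}
There are $c_1\in(0,1)$ and $L_0$ such that, for $L\ge L_0$ and all $t\ge0$,
\[
T^\T_t\bar n_\T\ge c_1\big(\bar n_\T-\tfrac1{16}\big).
\]
\end{lemma}

\begin{proof}
It is enough to show that $\tr\rho\,\bar n_\T\ge\frac1{16}$ implies
$\tr\rho_t\bar n_\T\ge c_1$ for all $t$. Since $\|\cL^*_\T n_x\|\le C$, the mean
density stays above $\frac1{32}$ up to a time $t_0>0$ independent of $L$.

Apply Lemma \ref{lem:one} to $\Lambda=\T$, and choose $k$ large, then $\beta$ small
and $L_0$ large. If $s\le t_0$ and $\sum_x\cE_x(\rho_s)\le\beta|\T|$, we get
\[
S(\rho_s)/|\T|\ge2\log2\,\tr(\rho_s\bar n_\T)-\tfrac1{100}\ge\tfrac1{32}.
\]
If there is no such $s$, then Lemmas \ref{lem:hypo}(b) and \ref{lem:balance} give
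$S(\rho_{t_0})\ge\beta'|\T|$. The entropy is non-decreasing, so in both cases
$S(\rho_t)\ge\min(\beta',\frac1{32})|\T|$ for $t\ge t_0$. By subadditivity and
concavity, $S(\rho_t)/|\T|$ is at most the binary entropy of $\tr\rho_t\bar n_\T$.
The density is therefore bounded below by a positive constant.
\end{proof}

For a cube $B$, let $G_B$ be the spectral projection of the event
$\{\bar n_B\ge\frac14\}$. Put $c_2=c_1/32$.

\begin{lemma}\label{lem:conc}
For $\epsilon>0$ there is $\vartheta\in(0,1]$ such that the following holds for
large $\ell$. Let $L=M\ell$, let $B$ be a cube of side $\ell$, and let
$\tr\rho\,G_B=1$. Then $\Pr(\bar n_B<c_2)\le\epsilon$ in the state $\rho_s$, for all
$s\le\vartheta\ell$.
\end{lemma}

\begin{proof}
Let $J$ be a power of $2$ with $\exp(-c_2J^d)\le\epsilon$. Divide $B$ into $J^d$
cubes $Q$ of side $\ell/J$. Let $\Gamma_Q$ be $Q$ without its outer layer of sites,
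and let $Q^\circ$ be $Q$ without its outer $\lfloor c_1\ell/(64dJ)\rfloor$ layers.
The observable $f_Q=|Q|^{-1}\sum_{x\in Q^\circ}n_x$ satisfies
$\bar n_Q-c_1/32\le f_Q\le\bar n_Q$.

Take $\vartheta=\min(1,c_1/(128dJv))$, so that the errors $\beta$ of Lemma
\ref{lem:product} are $o(1)$. Compare the evolution in $\Gamma_Q$ with the evolution
on the torus obtained by making $Q$ periodic, and apply Lemma \ref{lem:density} to
that torus. For large $\ell$,
\[
T_s^{\Gamma_Q}\big(1-\tfrac12f_Q\big)+\beta\le1-\tfrac{c_1}2\big(\bar n_Q-\tfrac18\big)
\le\exp\big(-\tfrac{c_1}2(\bar n_Q-\tfrac18)\big).
\]
These inequalities between positive operators on disjoint sets can be multiplied.
Since $e^{-f}\le1-f/2$ on $[0,1]$, Lemma \ref{lem:product} gives
\[
\tr\big(\rho_s\,e^{-J^d\bar n_B}\big)
\le\tr\big(\rho\,e^{-c_1J^d(\bar n_B-1/8)/2}\big)\le e^{-2c_2J^d}.
\]
The claim follows from Markov's inequality.
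\end{proof}

\subsubsection{The block estimate}
We now fix
\begin{equation}\label{eq:scales}
\tau_0=2+\frac{d+1}{v_0},\qquad \tau=\tau_0\ell,\qquad
M=2\lceil2v\tau_0\rceil+4,\qquad B_b=[0,\ell)^d+b\ell\ee_1\quad(b\in\Z),
\end{equation}
and we abbreviate $G_b=G_{B_b}$ and $m_b=m_{B_b}$. The numbers $\tau_0$ and $M$ do
not depend on the accuracy $\epsilon$ in the next lemma.

\begin{lemma}\label{lem:block}
Let $0<\epsilon<1$. For large $\ell$, on the torus of side $M\ell$,
\[
\|G_0\,T_t^\T(m_b^2)\,G_0\|\le8\epsilon\qquad
\text{for } |b|\le1 \text{ and } \tau\le t\le2\tau .
\]
\end{lemma}

\begin{proof}
Let $\tr\rho\,G_0=1$. Take $\vartheta$ from Lemma \ref{lem:conc}, choose an integer
$j$ with $(1-c_2/2)^j\le\epsilon$, and put $\delta=\epsilon/(9j^2)$. By
\eqref{eq:budget}, there is a time $s\le\vartheta\ell$ with
\[
\sum_x\cE_x(\rho_s)\le K\ell^{d-1},\qquad K=CM^d/\vartheta .
\]
In the next two paragraphs, expectations and probabilities refer to $\rho_s$.

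Partition $B_0$ into cubes $\Lambda$ of side $a\ell$. Let $\chi$ be the continuous
function that equals $1$ on $(-\infty,\delta]$, vanishes on $[2\delta,\infty)$, and
is linear in between. Put $\chi_\Lambda=\chi(m_\Lambda)$. Then
$\bar n_\Lambda\le\chi_\Lambda+\bar n_\Lambda(m_\Lambda)_+/\delta$, and so
\[
\bar\chi:=a^d\sum_\Lambda\chi_\Lambda\ge\bar n_{B_0}
-\frac{a^d}\delta\sum_\Lambda\bar n_\Lambda(m_\Lambda)_+ .
\]
By Lemma \ref{lem:two}, we can fix $a$, independently of $\rho$, so that the last
term has expectation at most $\epsilon c_2/2$ for large $\ell$. Lemma \ref{lem:conc}
and Markov's inequality then give $\Pr(\bar\chi<c_2/2)\le2\epsilon$. Hence
$\av{(1-\bar\chi)^j}\le3\epsilon$.

The operator $(1-\bar\chi)^j$ is the average of $\prod_{i=1}^j(1-\chi_{\Lambda_i})$
over all choices of $\Lambda_1,\dots,\Lambda_j$. Fix a choice for which this product
has expectation at most $3\epsilon$, and put
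\[
F_0=\prod_{i=1}^j(1-\chi_{\Lambda_i}),\qquad
F_i=\chi_{\Lambda_i}\prod_{i'<i}(1-\chi_{\Lambda_{i'}})\quad(1\le i\le j).
\]
Then $\sum_{i=0}^jF_i=1$ and $\|F_0\sqrt{\rho_s}\|_2^2\le3\epsilon$.

Fix $i\ge1$, and let $\sigma=F_i\rho_sF_i$. Flipping one spin changes the diagonal
operator $F_i$ by at most $2j/(\delta|\Lambda_i|)$. Hence
$r_x(\sigma)\le r_x(\rho_s)+o(1)$, and the average of $r_x(\sigma)$ over
$\Lambda_i$ is $o(1)$. Moreover $\tr(\sigma m_{\Lambda_i})\le2\delta$. Lemma
\ref{lem:one} therefore gives
\[
D(\Lambda_i,\sigma)\le(2\delta+o(1))|\Lambda_i| .
\]
The block $B_b$ is a disjoint union of cubes $\Lambda'=\Lambda_i+z$ with
$|z|_1\le(d+1)\ell\le v_0(t-s)$, and $t-s\ge\ell$. By Lemma \ref{lem:transport} and
\eqref{eq:D3}, $\tr(\sigma_{t-s}m_{\Lambda'}^2)\le9\delta$ for each of them, if
$\ell$ is large. By convexity, $\tr(\sigma_{t-s}m_b^2)\le9\delta$.

Finally, let $E=T_{t-s}^\T(m_b^2)$, so that $0\le E\le1$. We conclude that
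\[
\big(\tr\rho_tm_b^2\big)^{1/2}=\|E^{1/2}\sqrt{\rho_s}\|_2
\le\sum_{i=0}^j\|E^{1/2}F_i\sqrt{\rho_s}\|_2
\le\sqrt{3\epsilon}+3j\sqrt\delta\le\sqrt{8\epsilon}.\qedhere
\]
\end{proof}

\subsection{Contour expansion}\label{sec:contour}

We return to $\Z^d$ and switch on the decay. Let $\Gamma_b$ be the cube of side
$(M-1)\ell$ concentric with $B_b$. In this subsection, $V$ is any box that contains
all the cubes $\Gamma_b$ that occur.

\begin{lemma}\label{lem:many}
For $0<\epsilon<1$ there are $\ell$ and $\gamma_0>0$ such that the following holds
for $\gamma\le\gamma_0$ and $\tau\le t\le2\tau$. Let $b_1,\dots,b_k$ be integers at
mutual distances at least $M$. Let $|b_i'-b_i|\le1$ and $G=\prod_iG_{b_i'}$. Then
\[
\Big\|G\,T^V_t\Big(\prod_im_{b_i}^2\Big)G\Big\|\le\epsilon^k,\qquad
\Big\|G\,T^V_t\Big(\prod_i(1-G_{b_i})\Big)G\Big\|\le(4\epsilon)^k .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, the distance from $B_b$ to $\partial\Gamma_b$ is at least
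$2v\tau+\ell$. The error $\beta$ in Lemma \ref{lem:product} is thus $o(1)$,
uniformly in $\gamma\le1$. For $\gamma=0$, compare the evolution in $\Gamma_b$ with
that on the torus of side $M\ell$. By Lemma \ref{lem:block}, we can fix $\ell$ so
that
\[
\|G_{b'}T_t^{\Gamma_b}(m_b^2)G_{b'}\|+\beta\le\epsilon/2\qquad(|b'-b|\le1).
\]
By Duhamel's formula, the decay changes the left side by at most
$4\gamma\tau|\Gamma_b|$. This is at most $\epsilon/2$ for small $\gamma$. The first
claim now follows from the product bound of Lemma \ref{lem:product}, since
$B_{b_i'}\subset\Gamma_{b_i}$. The second follows from the first and from
$1-G_b\le4m_b^2$.
\end{proof}

For small $\epsilon$, put
\begin{equation}\label{eq:eps1}
\epsilon_1=\sum_{k\ge4}3^k(4\epsilon)^{k/(24M)} .
\end{equation}
Since $M$ is fixed, $\epsilon_1\to0$ as $\epsilon\to0$. We call a block $B_b$
\emph{good} in a configuration if $G_b=1$, and \emph{bad} otherwise.

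\begin{lemma}\label{lem:contour}
Let $\epsilon$ be small, and let $\ell$, $\gamma$ and $t$ be as in Lemma
\ref{lem:many}. Let $N\ge0$ be an integer and $\eta\subset\Z^d$.
\begin{enumerate}
\item[(i)] If all blocks are good in $\eta$, then
$\omega_\eta(T_{Nt}(1-G_0))\le\epsilon_1^2$.
\item[(ii)] If $B_0$ is good in $\eta$, then
$\omega_\eta\big(T_{Nt}\prod_{|b|\le N}(1-G_b)\big)\le\epsilon_1^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N\ge1$. We work in a large box $V$, and let $V\uparrow\Z^d$ at
the end.

\emph{Amplitudes.} Let $\mathsf V_n$ be a Stinespring isometry for the $n$-th time
step $e^{t\cL_V}$, with a new environment for each step. A \emph{cell} is a pair
$(b,n)$, viewed as a unit square in the plane, with time pointing upwards. Its
\emph{parents} are the cells $(b',n-1)$ with $|b'-b|\le1$. Let $\mathcal C$ be the
set of cells with $0\le n\le N$ that satisfy $|b|\le N-n$ in case (i), and
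$|b|\le n$ in case (ii).

A \emph{history} $\mathsf h$ declares each cell of $\mathcal C$ good or bad. Let
$P_n^{\mathsf h}$ be the product of the corresponding projections $G_b$ or $1-G_b$
in row $n$. For a set $\mathcal A$ of histories, put
\[
\Psi(\mathcal A)=\sum_{\mathsf h\in\mathcal A}
P_N^{\mathsf h}\mathsf V_N\cdots P_1^{\mathsf h}\mathsf V_1P_0^{\mathsf h}\ket\eta .
\]
This vector is additive in $\mathcal A$. The probability to be estimated is
$\|\Psi(\mathcal A_N)\|^2$, where $\mathcal A_N$ is the set of histories in which
all cells of $\mathcal C$ in row $N$ are bad.

A \emph{cylinder} is a set of histories obtained by prescribing the states of some
cells. For a cylinder, the sum over the other cells can be carried out, and
$\Psi(\mathcal A)=P_N\mathsf V_N\cdots\mathsf V_1P_0\ket\eta$, where $P_n$ is the
product of the prescribed projections in row $n$. A \emph{fault} is a cell that is
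prescribed bad and has a parent prescribed good. If row $n$ contains $f_n$ faults,
at least $f_n/M$ of them lie in one residue class modulo $M$. Lemma \ref{lem:many}
gives
\[
\|P_n\mathsf V_nP_{n-1}\|^2=\|P_{n-1}T_t^V(P_n)P_{n-1}\|\le(4\epsilon)^{f_n/M}.
\]
A cylinder with $f$ faults therefore satisfies
\begin{equation}\label{eq:cyl}
\|\Psi(\mathcal A)\|\le(4\epsilon)^{f/(2M)} .
\end{equation}

\emph{Contours.} In case (i), \emph{mark} the bad cells of $\mathcal C$, and start
on the top side of $(0,N)$, which is marked on $\mathcal A_N$. In case (ii), mark
the good cells of $\mathcal C$, and start on the bottom side of $(0,0)$. We may
assume that this cell is marked, since the other histories have amplitude zero.
Cells outside $\mathcal C$ are unmarked.

Walk along the sides of the cells, with a marked cell on the left and an unmarked
cell on the right. At each vertex, inspect the cell ahead on the left, and turn left
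if it is unmarked. If it is marked, inspect the cell ahead on the right; go straight
if that cell is unmarked, and turn right if it is marked. This rule permutes the
finitely many directed boundary edges of the marked set. The walk thus returns to
its first edge without having repeated any edge. We call it the \emph{contour} of
the history.

There are at most $3^k$ contours of length $k$, and $k\ge4$. Each turn determines
the states of the cells inspected, and is determined by them. The histories in
$\mathcal A_N$ with a given contour therefore form a cylinder, and
$\Psi(\mathcal A_N)$ is the sum of the amplitudes of these cylinders. The amplitude
vanishes if a marked cell along the contour lies in row $0$ in case (i), or in row
$N$ in case (ii). We discard such contours.

\emph{Counting faults.} Let a contour have length $k$. Being closed, it has the same
number $h\ge1$ of eastward and of westward edges. Its $k-2h$ vertical edges form at
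most $2h$ runs. So there are at least $k-4h$ pairs of consecutive vertical edges.

In case (i), all parents of a marked cell along the contour belong to $\mathcal C$,
and those that are unmarked are good. The marked cell above an eastward edge is thus
a fault. So is the upper marked cell beside a pair of consecutive vertical edges,
because the lower unmarked cell is one of its parents.

In case (ii), every cell that has a marked cell along the contour as a parent
belongs to $\mathcal C$, and is bad if it is unmarked. The unmarked cell above a
westward edge is thus a fault. So is the upper unmarked cell beside a pair of
consecutive vertical edges.

In both cases a fault is counted at most three times, through its bottom, left and
right sides. Hence
\[
3f\ge h+\max(k-4h,0)\ge k/4 .
\]
Summing \eqref{eq:cyl} over the contours gives $\|\Psi(\mathcal A_N)\|\le\epsilon_1$.
\end{proof}

\subsection{Proof of part (a) of Theorem \ref{thm:active}}

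We may assume that $\varepsilon<\frac12$. Choose $\epsilon$ with
$\sqrt\epsilon+\epsilon_1\le\varepsilon$, and take $\ell$ and $\gamma_0$ from Lemma
\ref{lem:many}. Every time $t'\ge\tau$ can be written as $(N+1)t$ with $N\ge0$ and
$\tau\le t\le2\tau$. Let $\omega'=\omega_{\Z^d}\circ T_{Nt}$ and $E=T_t(m_0^2)$. By
the triangle inequality and Lemmas \ref{lem:many} and \ref{lem:contour}(i),
\[
\omega'(E)^{1/2}\le\omega'(G_0EG_0)^{1/2}+\omega'(1-G_0)^{1/2}
\le\sqrt\epsilon+\epsilon_1 .
\]
By translation invariance and the Cauchy--Schwarz inequality,
\[
|1-2\,\omega_{\Z^d}(T_{t'}n_x)|=|\omega_{\Z^d}(T_{t'}m_0)|\le\omega'(E)^{1/2}
\le\varepsilon .
\]
Any weak-$*$ limit point of $t^{-1}\int_0^t\omega_{\Z^d}\circ T_s\,ds$ as
$t\to\infty$ is stationary and translation invariant, and it satisfies the same
bound.\qed

\subsection{Proof of part (b) of Theorem \ref{thm:active}}

If $\eta\supset B_0$, Lemma \ref{lem:contour}(ii) gives
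$\mathsf s(\eta)\ge1-\epsilon_1^2\ge1-\varepsilon$. The same holds for translates of
$B_0$. Any finite $\eta\neq\emptyset$ can be enlarged to a set containing $B_0$ by
adding neighbouring sites one at a time. It therefore suffices to show that
$\mathsf s(\eta')>0$ implies $\mathsf s(\eta)>0$ when $\eta'=\eta\cup\{x\}$, where
$x\notin\eta$ has a neighbour $y\in\eta$.

Work in a large box, and write $P_\eta=\ket\eta\bra\eta$. Let
$\mathcal J\rho=K\rho K^*$, with $K=\sqrt\kappa\,n_y\sigma_x^+$ if $\kappa>0$, and
$K=\sqrt\nu\,n_x$ otherwise. Then $\cL'=\cL_V-\mathcal J$ generates positive maps
that do not increase the trace, and Duhamel's formula gives
\[
e^{h\cL_V}P_\eta\ge\int_0^he^{(h-s)\cL_V}\mathcal Je^{s\cL'}P_\eta\,ds .
\]
A term of the generator annihilates $\ket{\eta_1}\bra{\eta_2}$ if both
configurations are empty on its support. Taylor expansions in $s$ and $h$ therefore
have remainders that are bounded in trace norm uniformly in $V$.

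If $\kappa>0$, then $\mathcal Je^{s\cL'}P_\eta=\kappa P_{\eta'}+O(s)$. If $\kappa=0$,
only $H$ can create a particle at $x$, and it has to act on both sides of $P_\eta$.
In that case
\[
\mathcal Je^{s\cL'}P_\eta=\nu s^2\,n_xHP_\eta Hn_x+O(s^3)
=\nu\Omega^2\bra\eta\Theta_x\ket\eta^2s^2P_{\eta'}+O(s^3).
\]
Also $e^{(h-s)\cL_V}P_{\eta'}=P_{\eta'}+O(h)$. Letting $V\uparrow\Z^d$, we find
$c>0$ and $j\in\{1,3\}$ such that
\[
\omega_\eta(T_hA)\ge c\,h^j\big(\omega_{\eta'}(A)-C_\eta h\big)
\qquad\text{for all }0\le A\le1\text{ and }h\le1 .
\]
With $A=T_t(1-p_\Lambda)$ this gives
$\mathsf s(\eta)\ge ch^j(\mathsf s(\eta')-C_\eta h)$, which is positive for small
$h$.\qed

\subsection{Proof of Theorem \ref{thm:absorbing}}\label{sec:abs}

A direct computation gives
\[
\cL^*n_x=-\Omega\,\Theta_xY_x+\kappa\,\Theta_xZ_x-\gamma n_x
\le(|\Omega|+\kappa)\Theta_x-\gamma n_x .
\]
Thus $g(t)=e^{\gamma t}\sup_x\|T_tn_x\|$ satisfies
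$g(t)\le1+2d(|\Omega|+\kappa)\int_0^tg(s)\,ds$. Gr\"onwall's inequality proves (a).

For (b), let $\av\cdot$ denote the translation-invariant state $\omega\circ T_t$,
and consider the energy density $e=\av{\Delta n_0+\Omega\,\Theta_0X_0}$. The
Hamiltonian part of the generator does not change $e$. The decay multiplies $n_x$ by
$-\gamma$ and $n_yX_x$ by $-3\gamma/2$. Since $|\av{\Theta_0X_0}|\le2d\av{n_0}$, we
get
\[
\frac{de}{dt}\le-\gamma(\Delta-3d|\Omega|)\av{n_0},\qquad
(\Delta-2d|\Omega|)\av{n_0}\le e\le(\Delta+2d|\Omega|)\av{n_0}.
\]
Hence $e$ and $\av{n_0}$ decay exponentially.\qed

\appendix

\section{The boundary estimate used in Lemma \ref{lem:balance}}\label{app:A}

The proof begins with a bound on the second moment of the conditional information.
Bounds of this type appear in \cite{DF}.

\begin{lemma}\label{lem:flux}
Let $\rho$ be an invertible state, let $A$ be a set of sites, and let $x\in A$. Put
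$\mathsf M=\log\rho_A-\log\rho_{A\setminus\{x\}}$. For self-adjoint $h$ and $K$,
\[
|\tr(\mathsf M[h,\rho])|\le2\sqrt5\,I_\rho(h)^{1/2},\qquad
\tr(\mathsf M\,\cD[K]\rho)\le2\sqrt5\,\|K\|\,I_\rho(K)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\rho_A$ and $\beta=2\cdot1_x\otimes\rho_{A\setminus\{x\}}$. The operator
$\beta$ is the sum of the conjugates of $\alpha$ by $1,X_x,Y_x,Z_x$. Hence
$\alpha\le\beta$ and $\tr\beta=4$. The logarithm is operator monotone, so that
\[
\mathsf N:=\log\beta-\log\alpha=\log2-\mathsf M\ge0 .
\]
Let $(\alpha_i,\varphi_i)$ and $(\beta_j,\psi_j)$ be the eigenvalues and
eigenvectors of $\alpha$ and $\beta$. Using $(\log s)^2\le s+1/s$ and
$\alpha\beta^{-1}\alpha\le\alpha$, we find
\[
\|\mathsf N\sqrt\rho\|_2^2
=\sum_{i,j}\alpha_i|\av{\varphi_i,\psi_j}|^2\Big(\log\frac{\beta_j}{\alpha_i}\Big)^2
\le\tr\beta+\tr\alpha\beta^{-1}\alpha\le5 .
\]
The operators $[h,\rho]$ and $\cD[K]\rho$ are traceless, so $\mathsf M$ may be
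replaced by $-\mathsf N$. The first claim follows from
$[h,\rho]=[h,\sqrt\rho]\sqrt\rho+\sqrt\rho\,[h,\sqrt\rho]$ and the Cauchy--Schwarz
inequality.

For the second, put $E=[K,\sqrt\rho]$ and $F=\frac12[E,K]$. Substituting
$K\sqrt\rho=\sqrt\rho K+E$ and $[K^2,\sqrt\rho]=KE+EK$ gives
\[
\cD[K]\rho=EE^*+F\sqrt\rho+\sqrt\rho F^* .
\]
Since $\tr(\mathsf NEE^*)\ge0$ and $\|F\|_2\le\|K\|\,\|E\|_2$, we obtain
$-\tr(\mathsf N\cD[K]\rho)\le2\sqrt5\,\|K\|\,\|E\|_2$.
\end{proof}

\section{The differential inequality used in Lemma \ref{lem:hypo}}\label{app:B}

We prove \eqref{eq:dW}, with the notation \eqref{eq:W} and $\kappa=\gamma=0$. Put
$A=Z_x-\delta\dot Z_x$, $\ddot Z_x=i[H,\dot Z_x]$ and $g_x=I_\rho(\ddot Z_x)$. The
operator $\ddot Z_x$ is a fixed polynomial in the operators $Z_y$ and $n_{y'}X_y$
with $y'\sim y$ and $|y-x|\le2$. By \eqref{eq:leibniz},
$g_x\le C\sum_{|y-x|\le2}\cE_y$.

The function $\rho\mapsto I_\rho(A)$ is smooth at invertible $\rho$. Its time
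derivative is the sum of a Hamiltonian part and a dephasing part. Since
$I_{e^{-isH}\rho e^{isH}}(A)=I_\rho(e^{isH}Ae^{-isH})$, the Hamiltonian part is
\begin{align*}
2\operatorname{Re}\tr\big([A,\sqrt\rho]^*[\dot Z_x-\delta\ddot Z_x,\sqrt\rho]\big)
&\le-2\delta b_x+2\sqrt{z_xb_x}+2\delta\sqrt{z_xg_x}+2\delta^2\sqrt{b_xg_x}\\
&\le-\big(\tfrac32-\delta\big)\delta b_x+2\delta^2g_x+(1+2/\delta)z_x .
\end{align*}
The dephasing generator is $\frac\nu4\sum_y(Z_y\rho Z_y-\rho)$. By convexity of the
skew information, its contribution is at most
\[
\frac\nu4\sum_y\big(I_\rho(Z_yAZ_y)-I_\rho(A)\big).
\]
The operator $A$ commutes with $Z_y$ for $y\ne x$, and
$Z_xAZ_x=Z_x+\delta\dot Z_x$. The last expression is therefore at most
\[
\nu\delta\sqrt{z_xb_x}\le\tfrac14\delta b_x+\nu^2\delta z_x .
\]
Adding the two contributions gives \eqref{eq:dW} for $\delta\le\frac14$.

\section{Notation index}\label{app:C}

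\begin{tabular}{p{7cm}l}
$\cL$, $H$, $\Omega$, $\Delta$, $U$, $\kappa$, $\nu$, $\gamma$
 & Eqs.\ \eqref{eq:L} and \eqref{eq:H}\\
$\Theta_x$, $\bar n_\Lambda$, $m_\Lambda$, $p_\Lambda$, $\partial\Lambda$
 & Around Eq.\ \eqref{eq:obs}\\
$T_t$, $T_t^V$, $\omega_\eta$, $\mathsf s(\eta)$ & Eq.\ \eqref{eq:surv} and above\\
$I_\rho$, $\cE_x$, $q_x$, $r_x$ & Eq.\ \eqref{eq:Eqr} and above\\
$D(\Lambda,\sigma)$ & Eq.\ \eqref{eq:D}\\
$p_x^i$, $R$ & Around Lemma \ref{lem:segment}\\
$v_0$, $v$ & Lemma \ref{lem:transport}; above Lemma \ref{lem:product}\\
$c_1$, $c_2$, $G_B$ & Lemma \ref{lem:density} and below\\
$\tau$, $M$, $B_b$, $G_b$, $m_b$ & Eq.\ \eqref{eq:scales}\\
$\epsilon_1$ & Eq.\ \eqref{eq:eps1}
\end{tabular}

\begin{thebibliography}{99}

\bibitem{Harris} T.~E. Harris. Contact interactions on a lattice.
\emph{Ann. Probab.} 2:969--988, 1974.

\bibitem{MLLGOL} M.~Marcuzzi, E.~Levi, W.~Li, J.~P. Garrahan, B.~Olmos, and
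I.~Lesanovsky. Non-equilibrium universality in the dynamics of dissipative cold
atomic gases. \emph{New J. Phys.} 17:072003, 2015.

\bibitem{Gutierrez} R.~Guti\'errez et al. Experimental signatures of an
absorbing-state phase transition in an open driven many-body quantum system.
\emph{Phys. Rev. A} 96:041602, 2017.

\bibitem{MBDL} M.~Marcuzzi, M.~Buchhold, S.~Diehl, and I.~Lesanovsky. Absorbing
state phase transition with competing quantum and classical fluctuations.
\emph{Phys. Rev. Lett.} 116:245701, 2016.

\bibitem{Buchhold} M.~Buchhold, B.~Everest, M.~Marcuzzi, I.~Lesanovsky, and
S.~Diehl. Nonequilibrium effective field theory for absorbing state phase
transitions in driven open quantum spin systems. \emph{Phys. Rev. B} 95:014308,
2017.

\bibitem{Carollo} F.~Carollo, E.~Gillman, H.~Weimer, and I.~Lesanovsky. Critical
behavior of the quantum contact process in one dimension. \emph{Phys. Rev. Lett.}
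123:100604, 2019.

\bibitem{Jo} M.~Jo, J.~Lee, K.~Choi, and B.~Kahng. Absorbing phase transition with a
continuously varying exponent in a quantum contact process: a neural network
approach. \emph{Phys. Rev. Research} 3:013238, 2021.

\bibitem{Shang1} L.~Shang, S.~Geng, X.~Li, and J.~Jin. Steady-state phase transition
in one-dimensional quantum contact process. arXiv:2510.16836, 2025.

\bibitem{Shang2} L.~Shang, S.~Geng, X.~Li, and J.~Jin. Steady-state phase transition
in one-dimensional hybrid contact process. arXiv:2608.10948, 2026.

\bibitem{BDD} M.~Bramson, W.-D. Ding, and R.~Durrett. Annihilating branching
processes. \emph{Stochastic Process. Appl.} 37:1--17, 1991.

\bibitem{Cho} M.~Cho, C.~O. Nancarrow, P.~Tadi\'c, and Y.~Xin. Bootstrapping open
quantum many-body systems with absorbing phase transitions. arXiv:2604.19862, 2026.

\bibitem{NVZ} B.~Nachtergaele, A.~Vershynina, and V.~A. Zagrebnov. Lieb--Robinson
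bounds and existence of the thermodynamic limit for a class of irreversible quantum
dynamics. \emph{Contemp. Math.} 552:161--175, 2011.

\bibitem{WY} E.~P. Wigner and M.~M. Yanase. Information contents of distributions.
\emph{Proc. Natl. Acad. Sci. USA} 49:910--918, 1963.

\bibitem{HS} R.~A. Holley and D.~W. Stroock. In one and two dimensions, every
stationary measure for a stochastic Ising model is a Gibbs state.
\emph{Commun. Math. Phys.} 55:37--45, 1977.

\bibitem{BD} M.~Bramson and R.~Durrett. A simple proof of the stability criterion of
Gray and Griffeath. \emph{Probab. Theory Related Fields} 80:293--298, 1988.

\bibitem{TB} B.~M. Terhal and G.~Burkard. Fault-tolerant quantum computation for
local non-Markovian noise. \emph{Phys. Rev. A} 71:012336, 2005.

\bibitem{AGP} P.~Aliferis, D.~Gottesman, and J.~Preskill. Quantum accuracy threshold
for concatenated distance-3 codes. \emph{Quantum Inf. Comput.} 6:97--165, 2006.

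\bibitem{Villani} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202(950),
2009.

\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou, and S.~R.~S. Varadhan. Nonlinear
diffusion limit for a system with nearest neighbor interactions.
\emph{Commun. Math. Phys.} 118:31--59, 1988.

\bibitem{AF} R.~Alicki and M.~Fannes. Continuity of quantum conditional information.
\emph{J. Phys. A} 37:L55--L57, 2004.

\bibitem{DF} F.~Dupuis and O.~Fawzi. Entropy accumulation with improved second-order
term. \emph{IEEE Trans. Inf. Theory} 65:7596--7612, 2019.

\end{thebibliography}

\end{document}
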